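\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Trees}{\mathbf{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\tmin}{\theta_{\min}}
\newcommand{\tmax}{\theta_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of the phase transition in phylogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mossel proved that a balanced tree with $n$ leaves and branching at least $b$
can be recovered from $O(\log n)$ samples of the Cavender--Farris--Neyman
model if its unknown edge correlations lie in a compact subinterval of
$(b^{-1/2},1)$, and that $n^{\Omega(1)}$ samples may be needed below $b^{-1/2}$.

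We give a short proof. To estimate the sequence at a vertex, we average the
estimates at its children, rescale the result to unit length and truncate
large entries. Expanding one square shows that this works up to the threshold,
and the only tool required is Azuma's inequality. The number of samples is
polynomial in the inverse distance to the threshold. The lower bound follows,
in a stronger form, from a second moment computation.
\end{abstract}
\maketitle

\section{Introduction}

The ancestry of a set of species is described by a tree, of which only the
leaves can be observed. One would like to know how many independent
characters must be read at the leaves before the tree is determined. For the
two-state model of Cavender, Farris and Neyman \cite{Cavender,Farris,Neyman}
on balanced trees, Mossel \cite{Mossel} showed that the answer jumps from
logarithmic to polynomial at the reconstruction threshold of the Ising model.
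This paper gives a simpler, self-contained proof of his results.

\subsection{Definitions}
Fix an integer $b\ge2$. A tree with root $\rho$ is \emph{balanced} if its
leaves are equidistant from $\rho$. Following \cite{Mossel}, we write
$\Trees^*_{\ge b}(n)$ for the balanced trees with $n$ labeled leaves in which
the root and the other internal vertices have degree at least $b+1$. Those in
which these degrees equal $b+1$ form the set $\Trees^*_b(n)$.

The \emph{level} of a vertex is its distance to the leaves below it, and
$p(v)$ is the parent of $v\ne\rho$. In a tree of $\Trees^*_{\ge b}(n)$ every
internal vertex has at least $b$ children. Hence there are fewer than $2n$
vertices, and no level exceeds $\log_b n$. The \emph{topology} is the unrooted
tree with its leaf labels. Since $\rho$ is the center of the tree, recovering
the topology is the same as recovering the rooted tree.

\subsection{The CFN model}
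Each edge $(p(v),v)$ has a correlation $\theta_v\in(0,1)$. We record the
colors of a vertex $v$ in $k$ independent samples as a vector
$\sigma_v=(\sigma_v^t)_{t=1}^k\in\{\pm1\}^k$, and we multiply vectors entry by
entry. The model is
\[
\sigma_v=\sigma_{p(v)}\,\xi_v ,
\]
where the signs $\xi_v^t$ are independent of each other and of $\sigma_\rho$,
and $\E\xi_v^t=\theta_v$. Let $\theta(u,v)$ be the product of the correlations
along the path from $u$ to $v$, with $\theta(u,u)=1$. The entries of
$\sigma_u\sigma_v$ are then independent signs of mean $\theta(u,v)$.

A reconstruction algorithm sees $\sigma_v$ at the leaves only. It is given $b$
and bounds $\tmin\le\theta_v\le\tmax$ valid for all edges, but not the
$\theta_v$ themselves. For fixed $0<\tmin\le\tmax<1$, polynomially many samples
suffice on binary trees \cite{ESSW}. Steel \cite{Steel} conjectured that
$O(\log n)$ samples suffice when $2\tmin^2>1$.

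\subsection{The phase transition}
The main theorem of \cite{Mossel} confirms the conjecture for balanced trees.
The statement below is Theorem 1.5 of that paper, with the dependence on
$\tmin$ made explicit. The case of equal correlations is Theorem 1.3 there.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let
$b\tmin^2>1$, $\tmax<1$ and $0<\delta<1$, and let
\[
k\ \ge\ \frac{C\,(\log n-\log\delta)}{(\tmin^2-1/b)^9\,(1-\tmax)^2}.
\]
Then an algorithm running in time polynomial in $n$ and $k$ recovers $T$ from
$k$ samples with probability at least $1-\delta$, for every
$T\in\Trees^*_{\ge b}(n)$, every choice of the $\theta_v\in[\tmin,\tmax]$ and
every law of the root color.
\end{Theorem}

The condition $b\tmin^2>1$ cannot be relaxed to a smaller constant. The last
assertion of the next theorem is \cite[Theorem 1.4]{Mossel}.

\begin{Theorem}\label{thm:lower}
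Let $n=(b+1)b^q$, let $T$ be uniform in $\Trees^*_b(n)$, and let the root color
be uniform. Suppose all edges have correlation $\theta$, where
$\kappa=b\theta^2<1$. If $r\in\{0,\dots,q\}$ and $k\le\kappa^{-r}$, then no
procedure recovers $T$ from $k$ samples with probability greater than
\begin{equation}\label{eq:strong}
\left(\frac{e(b+1)}{\sqrt N}\right)^{N},\qquad\text{where } N=n/b^r .
\end{equation}
In particular, for $q\ge q_0(b,\theta)$ and every $k\ge1$, the probability of
recovery is at most $k\,\kappa^{\,q-\log_bq-\log_b(-\log\kappa)}$.
\end{Theorem}

Taking $r=\lfloor q/2\rfloor$ shows that $n^{\Omega(1)}$ samples are necessary.
With other parameters, the proof of Theorem \ref{thm:main} also gives the
polynomial upper bound of \cite[Theorem 1.6]{Mossel}.

\begin{Theorem}\label{thm:poly}
Let $g>0$ satisfy $g^2<b\tmin^2<1$, let $\tmax<1$ and $0<\delta<1$, and put
$q=\log_bn$. Then the conclusion of Theorem \ref{thm:main} holds for
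$k\ge c(b,\tmin,\tmax,\delta,g)\,g^{-8q}$.
\end{Theorem}

\subsection{Root estimation for the Ising model on the tree}
On a known $b$-ary tree with equal correlations $\theta$, the color of the
root can be estimated from arbitrarily distant leaves exactly when
$b\theta^2>1$ \cite{KS,BRZ,EKPS}. Mossel's strategy, which we keep, is to build
the tree upward, alternating between estimating the sequences at the vertices
already found and joining these vertices by four point tests. With equal
correlations, a plain average of the leaves is a good estimate. The difficulty
is to handle correlations that are unequal and unknown.

In \cite{Mossel} this is done by recursive majority over blocks of many
levels. The analysis has two regimes. One is treated by linearization, and the
other by a random cluster representation and the isoperimetric inequality on
the discrete cube. The extensions to unbalanced trees in \cite{DMR,MHR} rely on
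that analysis. Weighted averages are an alternative. Using the exponential
moment bounds of \cite{PR}, Roch \cite{Roch} obtains $O(\log n)$ samples when
the edge lengths are discretized or satisfy a molecular clock. The work closest
to ours is that of Mossel, Roch and Sly \cite{MRS}, who allow arbitrary edge
lengths. Their recursive linear estimator estimates the edge lengths, and
measures and corrects its own bias. It takes fresh samples at each level, for a
total of $O(\log^2n)$.

We instead rescale by a quantity that is observed exactly: the length of the
estimated sequence. Here is the idea, with sampling errors ignored. Suppose
the estimates at $b$ siblings are unit vectors, each having inner product
$\alpha$ with the true sequence at their parent. Their average has the same
inner product, but its squared length is at most $\alpha^2+1/b$. After
rescaling it to unit length and crossing the next edge, the inner product is at
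least
\[
\frac{\tmin\,\alpha}{\sqrt{\alpha^2+1/b}} .
\]
This function of $\alpha$ has a positive fixed point exactly when
$b\tmin^2>1$.

Rescaling makes the $k$ samples dependent. However, they remain
\emph{exchangeable}, and this is enough for concentration. So the same samples
serve at every level. No edge length is estimated, and no blocks or separate
regimes are needed. Since we climb one level at a time, the only combinatorial
task is to recognize siblings.

\subsection{Outline}
Section \ref{sec:lower} proves Theorem \ref{thm:lower} and is not used later.
Section \ref{sec:avg} analyzes the estimator, and Section \ref{sec:four} gives
the test for siblings. Section \ref{sec:alg} combines the two to prove
Theorems \ref{thm:main} and \ref{thm:poly}.

\section{The lower bound for $b\theta^2<1$}\label{sec:lower}

As in \cite{Mossel}, we reveal the bottom of the tree and show that the top
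stays hidden. In place of entropy we use the Cauchy--Schwarz inequality, a
standard device for minimax bounds (see \cite{Gun}). The following decay
estimate is known \cite{EKPS}. Its proof is a variant of the one in
\cite{BCMR}.

\begin{Lemma}\label{lem:decay}
Consider one sample on the complete $b$-ary tree of height $r$ with all
correlations $\theta$. Let $P_\pm$ be the law of the leaf colors given that
the root is $\pm1$. Put $Q=(P_++P_-)/2$ and write $P_\pm=(1\pm x)Q$. Then
$\E_Qx=0$ and $\E_Qx^2\le(b\theta^2)^r$.
\end{Lemma}

\begin{proof}
Define $Q$ and $x$ in the same way for any rooted tree. Then $|x|\le1$ and
$\E_Qx=0$, which settles $r=0$. Adding an edge above the root keeps $Q$ and
replaces $x$ by $\theta x$. By induction, it suffices to show that the second
moment is subadditive when two trees are glued at their roots.

Let their laws be $(1\pm x)Q_1$ and $(1\pm y)Q_2$. We attach one branch at a
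time, so we may assume $|y|\le\theta<1$. The glued tree has laws
$(1\pm x)(1\pm y)\,Q_1\otimes Q_2=(1\pm z)Q$, where $Q=(1+xy)\,Q_1\otimes Q_2$
and $z=(x+y)/(1+xy)$. Now
\[
(1+xy)z^2=\frac{(x+y)^2}{1+xy}\le x^2+y^2+xy(2-x^2-y^2),
\]
the difference being $x^2y^2(2-x^2-y^2)/(1+xy)$. Under $Q_1\otimes Q_2$, each
of $xy$, $x^3y$ and $xy^3$ has mean zero. Hence
$\E_Qz^2\le\E_{Q_1}x^2+\E_{Q_2}y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Condition on the set of $N$ leaf-labeled subtrees rooted at level $r$. The part
$\tau$ of $T$ above them is uniform in $\Trees^*_b(N)$. The size $m$ of this
set is $N!/\prod_v d_v!$, where $d_v\le b+1$ is the number of children of $v$
in $\tau$. Since $\sum_v d_v<2N$,
\[
m\ge(N/e)^N(b+1)^{-2N}.
\]

Let $R=Q^{\otimes kN}$, with $Q$ as in Lemma \ref{lem:decay} and one factor for
each subtree and each sample. Given the colors $\sigma_v^t$ at level $r$, the
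data have density $\prod_{v,t}(1+\sigma_v^tx_v^t)$ with respect to $R$, where
$x_v^t$ is the function $x$ of the factor $(v,t)$. The second moment of this
density is at most $(1+\kappa^r)^{kN}\le e^N$. The density $f_\tau$ of the data
given $\tau$ is a mixture of such densities, so $\E_Rf_\tau^2\le e^N$ as well.

It is enough to consider deterministic procedures. Let $A_\tau$ be the set of
data on which the output is the tree with top part $\tau$. These sets are
disjoint. By two applications of Cauchy--Schwarz, the probability of success is
\[
\frac1m\sum_\tau\E_R[f_\tau\mathbf 1_{A_\tau}]
\le\frac{e^{N/2}}m\sum_\tau R(A_\tau)^{1/2}\le\frac{e^{N/2}}{\sqrt m},
\]
which gives \eqref{eq:strong}.

For the last assertion put $s=\log_b(-q\log\kappa)$, which lies in $[0,q]$ for
large $q$. We may assume $k\kappa^{q-s}<1$. Then \eqref{eq:strong} applies with
$r=\lceil q-s\rceil$, and $N\ge b^s=-q\log\kappa$. For large $q$ the bound is
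therefore at most $e^{-N}\le\kappa^q\le k\kappa^{q-s}$.
\end{proof}

\section{Normalized averages on trees}\label{sec:avg}

For $x,y\in\R^k$ write
\[
\overline x=\frac1k\sum_{t=1}^kx^t,\qquad \ip xy=\overline{xy},\qquad
\|x\|=\ip xx^{1/2}.
\]
Fix $M\ge1$. For $s\ne0$, let $F(s)$ be the vector $s/\|s\|$ with each entry
replaced by the nearest point of $[-M,M]$. Put $F(0)=0$. We use only three
properties of $F$.
\begin{itemize}
\item[(F1)] $\|F(s)\|\le1$, and the entries of $F(s)$ lie in $[-M,M]$.
\item[(F2)] $F$ commutes with permutations and sign changes of the coordinates.
\item[(F3)] $\ip{F(s)}\sigma\ge\ip s\sigma/\|s\|-1/M$ for $s\ne0$ and
$\sigma\in\{\pm1\}^k$.
\end{itemize}
The first two are clear. For the third, truncation moves an entry $y$ of
$s/\|s\|$ by $(|y|-M)_+\le y^2/(4M)$, and the average of $y^2$ over the entries
is $1$.

\begin{Definition}\label{def:X}
For a leaf $v$ let $X_v=\sigma_v$. For an internal vertex $v$ let
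$X_v=F(S_v)$, where $S_v$ is the average of $X_w$ over the children $w$ of $v$.
For $v\neq\rho$ let
\[
a_v=\ip{X_v}{\sigma_{p(v)}}.
\]
\end{Definition}

The random numbers $a_v$ measure the quality of the estimates. They appear only
in the analysis.

\begin{Theorem}\label{thm:avg}
Let $T\in\Trees^*_{\ge b}(n)$, let all $\theta_v\ge\tmin$, and let $\eps>0$.
With probability at least $1-4n^2\exp(-k\eps^2/(64M^4))$, both of the following
hold.
\begin{itemize}
\item[I.] For all distinct $u,v$ of the same level,
\[
\bigl|\ip{X_u}{X_v}-a_ua_v\,\theta(p(u),p(v))\bigr|\le\eps .
\]
\item[II.] Every leaf $v$ has $a_v\ge\tmin-\eps$. If $v\ne\rho$ is internal and
$a_w\ge\alpha>0$ for all its children $w$, then
\begin{equation}\label{eq:rec}
a_v\ge\frac{\tmin\,\alpha}{\sqrt{\alpha^2+1/b+\eps}}-\frac1M-\eps .
\end{equation}
\end{itemize}
\end{Theorem}

We need one concentration bound, obtained from Maurey's martingale for random
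permutations \cite{Maurey}. Recall Azuma's inequality \cite{Azuma}: a
martingale with $j$ increments, each at most $c$ in absolute value, ends
farther than $\eps$ from its start with probability at most
$2\exp(-\eps^2/(2jc^2))$. A random vector is \emph{exchangeable} if permuting
its coordinates does not change its law.

\begin{Lemma}\label{lem:conc}
Let $U,V\in[-M,M]^k$ and $\zeta\in\{\pm1\}^k$ be independent random vectors.
Suppose that $V$ is exchangeable and that $\zeta$ has independent entries of
mean $\mu$. Then
\[
\P\Bigl[\,\bigl|\ip{UV}{\zeta}-\mu\,\overline U\cdot\overline V\bigr|>\eps\Bigr]
\le2\exp\bigl(-k\eps^2/(64M^4)\bigr).
\]
\end{Lemma}

\begin{proof}
Reorder the entries of $V$ by an independent uniform permutation $\pi$. This
changes neither the joint law nor $\overline V$. Given $U$ and $V$, the
variable $W=\frac1k\sum_tU^tV^{\pi(t)}\zeta^t$ has mean
$\mu\,\overline U\cdot\overline V$. Reveal $\pi(1),\dots,\pi(k)$ and then
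$\zeta^1,\dots,\zeta^k$. At each step, the completions of any two possible
outcomes are matched bijectively by a transposition in $\pi$ or by one sign
change in $\zeta$. Either operation changes $W$ by at most $4M^2/k$. Apply
Azuma's inequality to the conditional expectations of $W$, with $j=2k$ and
$c=4M^2/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
Put $Z_v=X_v\sigma_v$, so that $a_v=\ip{Z_v}{\xi_v}$. At a leaf, $Z_v$ is the
all-ones vector $\mathbf 1$. At an internal vertex, (F2) shows that $Z_v$ is
$F$ applied to the average of $Z_w\xi_w$ over the children $w$. By induction,
$Z_v$ is a function of the vectors $\xi_w$ with $w$ strictly below $v$, and
this function commutes with permutations of the $k$ samples. Hence $Z_v$ and
$Z_v\xi_v$ are exchangeable.

Let $u\ne v$ have the same level. The vectors $Z_u\xi_u$, $Z_v\xi_v$ and
$\sigma_{p(u)}\sigma_{p(v)}$ depend on disjoint sets of edges, so they are
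independent, and their product is $X_uX_v$. Lemma \ref{lem:conc} for this
triple bounds the probability that I fails for $u,v$. For the triple
$\mathbf 1,Z_v,\xi_v$, it bounds the probability of failure of
\begin{equation}\label{eq:edge}
\bigl|a_v-\theta_v\ip{X_v}{\sigma_v}\bigr|\le\eps .
\end{equation}
There are at most $2n^2$ inequalities in all. So, with the stated probability,
I holds and \eqref{eq:edge} holds for every $v\ne\rho$.

We deduce II on this event. For a leaf it follows from \eqref{eq:edge}. Let
$v$ have $d\ge b$ children, and let $A\ge\alpha$ be the average of their values
$a_w$. Then $\ip{S_v}{\sigma_v}=A$, and in particular $S_v\ne0$. By (F1) and I,
\[
\|S_v\|^2\le\frac1{d^2}\Bigl(d+\sum_{w\ne w'}(a_wa_{w'}+\eps)\Bigr)
\le A^2+\frac1b+\eps .
\]
So (F3) gives
\[
\ip{X_v}{\sigma_v}\ge\frac{A}{\sqrt{A^2+1/b+\eps}}-\frac1M .
\]
The right side increases with $A$. Now \eqref{eq:rec} follows from
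\eqref{eq:edge} and $\tmin\le\theta_v\le1$.
\end{proof}

\section{Four point condition and siblings}\label{sec:four}

The test below is the classical four point condition \cite{Buneman,ESSW} in
multiplicative form. Because no logarithms are taken, distant pairs of vertices
need no separate treatment.

\begin{Theorem}\label{thm:four}
Let $L\neq\{\rho\}$ be the set of vertices at one level of
$T\in\Trees^*_{\ge b}(n)$, and let all $\theta_v\le\tmax<1$. Suppose that
numbers $a_v\ge\alpha>0$ and $c(u,v)$ satisfy
\[
\bigl|c(u,v)-a_ua_v\,\theta(p(u),p(v))\bigr|\le\eps\le\alpha^2(1-\tmax)/4
\]
for all distinct $u,v\in L$. Then distinct $u,v\in L$ are siblings if and only
if
\begin{equation}\label{eq:test}
\bigl(c(u,w)-\eps\bigr)_+\bigl(c(v,z)-\eps\bigr)_+
\le\bigl(c(u,v)+\eps\bigr)\bigl(c(w,z)+\eps\bigr)
\end{equation}
for all distinct $w,z\in L\setminus\{u,v\}$.
\end{Theorem}

\begin{proof}
Write $\Pi=a_ua_va_wa_z$. Suppose $u$ and $v$ have a common parent $x$. The left
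side of \eqref{eq:test} is at most $\Pi\,\theta(x,p(w))\,\theta(x,p(z))$, and
the right side is at least $\Pi\,\theta(p(w),p(z))$. The paths from $x$ to
$p(w)$ and to $p(z)$ cover the path between these two vertices, so
\eqref{eq:test} holds.

Suppose instead that $p(u)\ne p(v)$, so that
$\theta(p(u),p(v))\le\tmax^2<\tmax$. Choose a sibling $w$ of $u$ and a sibling
$z$ of $v$. With $\lambda=(1-\tmax)/2$ we have $2\eps\le\lambda\alpha^2$.
Therefore
\[
c(u,w)-\eps\ge(1-\lambda)a_ua_w,\qquad
0<c(u,v)+\eps<(\tmax+\lambda)a_ua_v=(1-\lambda)a_ua_v .
\]
The corresponding bounds hold for the pairs $v,z$ and $w,z$ respectively. So
the left side of \eqref{eq:test} is at least $(1-\lambda)^2\Pi$, and the right
side is strictly smaller.
\end{proof}

\section{Reconstructing balanced trees}\label{sec:alg}

The algorithm has parameters $M$ and $\eps$. It starts with the leaves and
their vectors $X_v=\sigma_v$, and repeats two steps until one vertex is left.
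\begin{enumerate}
\item Compute $c(u,v)=\ip{X_u}{X_v}$ for the current vertices, and split them
into classes of siblings by the test \eqref{eq:test}. If the test does not
define a partition into classes of size at least two, report failure.
\item Give each class a parent $v$, and compute $X_v$ by Definition
\ref{def:X}. The parents become the current vertices.
\end{enumerate}

This takes $O(n^2k+n^4)$ arithmetic operations, including square roots. For a
polynomial bound on bit operations, round $M$ and $1/\eps$ up to integers, and
round the entries of $F(s)$ toward zero to multiples of $1/(2M)$. The first
change affects only the absolute constants below. The second preserves
(F1)--(F3), since $1/(4M)+1/(2M)\le1/M$. The rounded entries can be found
exactly by comparing squares of rationals.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take
\[
\alpha=\tfrac12\sqrt{\tmin^2-1/b},\qquad M=2/\alpha^3,\qquad
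\eps=\alpha^3(1-\tmax)/2,
\]
and work on the event of Theorem \ref{thm:avg} for the true tree $T$.

We claim that $a_v\ge\alpha$ for all $v\ne\rho$. At a leaf,
$a_v\ge\tmin-\eps\ge2\alpha-\eps\ge\alpha$. Suppose the claim holds for the
children of $v$. Since $\alpha^2+1/b+\eps\le\tmin^2-2\alpha^2$ and
\begin{equation}\label{eq:gain}
\frac{\tmin}{\sqrt{\tmin^2-2\alpha^2}}\ge\frac1{\sqrt{1-2\alpha^2}}
\ge1+\alpha^2,
\end{equation}
inequality \eqref{eq:rec} gives $a_v\ge\alpha+\alpha^3-1/M-\eps\ge\alpha$. This
proves the claim.

As $\alpha\le1/2$, we have $\eps\le\alpha^2(1-\tmax)/4$. So Theorem
\ref{thm:four} applies at every level below the root. By induction on the
level, the algorithm finds the true classes of siblings and the vectors $X_v$
of the true tree, and it returns $T$.

The event fails with probability at most $\delta$ as soon as
\[
k\ge\frac{64M^4}{\eps^2}\log\frac{4n^2}\delta
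=\frac{2^{30}\,\log(4n^2/\delta)}{(\tmin^2-1/b)^9(1-\tmax)^2}.
\]
Finally, $\log(4n^2/\delta)\le4(\log n-\log\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $h=(g+\sqrt b\,\tmin)/2$, so that $g<h<\sqrt b\,\tmin<1$. Take
\[
\alpha=\tfrac12\sqrt{\tmin^2-h^2/b},\qquad\eta=\alpha h^q,\qquad
M=\frac2{\alpha^2\eta},\qquad\eps=\frac{\alpha\eta^2(1-\tmax)}2 .
\]
Then $1/M+\eps\le\alpha^2\eta$ and
$h^2(\alpha^2+1/b+\eps)\le\tmin^2-2\alpha^2$.

On the event of Theorem \ref{thm:avg}, every $v\ne\rho$ of level $i$ has
$a_v\ge\alpha h^i$. For $i=0$ this holds as before. For $1\le i\le q$,
induction together with \eqref{eq:rec} and \eqref{eq:gain} gives
\[
a_v\ge\alpha h^{i-1}\cdot h(1+\alpha^2)-\alpha^2\eta\ge\alpha h^i .
\]
Thus all $a_v\ge\eta$. Since $\eps\le\eta^2(1-\tmax)/4$, Theorem \ref{thm:four}
applies with $\eta$ in place of $\alpha$, and the algorithm returns $T$. The
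number of samples required is
\[
\frac{64M^4}{\eps^2}\log\frac{4n^2}\delta
=\frac{2^{12}\,h^{-8q}\log(4n^2/\delta)}{\alpha^{18}(1-\tmax)^2}.
\]
Since $\log n=q\log b$ and $h>g$, this is at most
$c(b,\tmin,\tmax,\delta,g)\,g^{-8q}$.
\end{proof}

\end{document}
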